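\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Nn}{{\mathbb{N}}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\Hh}{{\overline{H}}}
\newcommand{\Aa}{{\mathcal{A}}}
\newcommand{\epsi}{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stationary MFGs with congestion: an elementary proof]{An elementary proof of existence and uniqueness for first-order, stationary mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
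Mean-field games (MFGs) with congestion describe crowds of rational agents whose motion becomes more expensive as the density grows. Evangelista, Ferreira, Gomes, Nurbekyan, and Voskanyan found a variational formulation for a class of first-order, stationary games of this type and proved the existence and uniqueness of minimizers.

Here, we give a short proof of their result. First, we observe that the full integrand is superlinear jointly in the gradient and the density, even at the critical exponent. Next, we select a minimizing sequence that is Cauchy in $W^{1,1}\times L^1$ and apply Fatou's lemma. One argument covers all exponents and all couplings. It uses no weak compactness, no weak lower semi-continuity theorem, and no functions of bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \cite{LL} and \cite{HMC}, describe equilibria among very many agents, each of whom reacts to the distribution of the others. An equilibrium is encoded by a Hamilton--Jacobi equation for a value function, $u$, and a transport equation for a density, $m$. When the cost of moving increases with the density, one speaks of congestion. The resulting equations are singular wherever $m$ vanishes.

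The model behind this paper is
\begin{equation}\label{main}
\begin{cases}
\frac{|P+Du|^\gamma}{\gamma m^\alpha}+V(x)=g(m)+\Hh\\
-\div\big(m^{1-\alpha}|P+Du|^{\gamma-2}(P+Du)\big)=0
\end{cases}
\end{equation}
on the torus $\Tt^d=\Rr^d/\mathbb{Z}^d$. The data are the exponents $1<\alpha\leq\gamma<\infty$, a vector $P\in\Rr^d$, a potential $V$, and a coupling $g=G'$ with $G$ convex. One looks for a function $u$, a probability density $m$, and a constant $\Hh$.

For second-order MFGs with congestion, stationary solutions were constructed in \cite{GMit,GE}, and time-dependent weak solutions in \cite{Gra,AP}. Monotonicity methods give weak solutions for a broad class of stationary MFGs \cite{FG}; more recently, they were developed in Banach spaces for discounted first-order systems \cite{FGU}. Variational methods for first-order MFGs without congestion can be found in \cite{CG}.

In \cite{EFGNV}, Evangelista, Ferreira, Gomes, Nurbekyan, and Voskanyan associated with \eqref{main} the functional
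\begin{equation}\label{J}
J[u,m]=\int_{\Tt^d}\bigg(\frac{|P+Du|^\gamma}{\gamma(\alpha-1)m^{\alpha-1}}-Vm+G(m)\bigg)dx.
\end{equation}
At a smooth minimizer with $m>0$, variations of $u$ give the second equation in \eqref{main}, and mass-preserving variations of $m$ give the first. Because the density may vanish, the problem solved in \cite{EFGNV} is the minimization of an extension of $J$ to $m\geq0$. The main result there is that a minimizer exists if $G$ is superlinear \cite[Theorems~4.6 and~4.8]{EFGNV} and is unique if $G$ is strictly convex \cite[Theorem~4.9]{EFGNV}. As in that paper, a solution below always means a minimizer.

The existence proof in \cite{EFGNV}, the only one that we know of, has three branches. Two of them, for $\alpha<\gamma$ and for couplings with power growth, combine weak compactness with a weak lower semi-continuity theorem \cite[Theorem~5.14]{FL}. The third concerns the critical case, $\alpha=\gamma$, with a general superlinear $G$. There, the gradients are estimated only in $L^1$, and the limit is first obtained in $BV(\Tt^d)$. Its singular part is then excluded by means of the recession function and a lower semi-continuity theorem for functionals of measures \cite[Theorem~5.19]{FL}.

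Here, we replace the three branches with one argument. The key observation, Lemma~\ref{lem:W}, is that the sum of the first and last terms in \eqref{J} is superlinear in the pair $(Du,m)$, although neither term needs to be. Thus, gradients cannot concentrate, and the critical case requires no separate treatment. Lemma~\ref{lem:dist} turns this growth into a pointwise inequality, from which we obtain a minimizing sequence that converges in norm. The sharper integrability stated in \cite{EFGNV} plays no role in the construction, because every pair with finite energy has it. The only tools from real analysis are the completeness of $L^1$ and $W^{1,1}$, Fatou's lemma, and Poincar\'e's inequality.

Several ingredients are borrowed. The use of superlinear growth goes back to Tonelli. Formula \eqref{sup} is a variant of the dual expression for the kinetic energy used by Benamou and Brenier \cite{BB}. To select the sequence, we nearly minimize an auxiliary, strictly convex functional over nested convex sets. This extension of the parallelogram argument in Hilbert spaces appears in Delbaen and Schachermayer \cite[Lemma~A1.1]{DS}. It is applied to minimization problems in \cite{Zit}, and a related $L^1$ statement is \cite[Lemma~2.1]{BSV}. Uniqueness follows from the same midpoint argument as in \cite{EFGNV}. Our contribution is to notice the joint superlinearity and to derive the whole existence theorem from it. No result from the preceding references is used in the proofs.

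In Section~\ref{vp}, we formulate the problem, and then prove existence (Theorem~\ref{thm:exist}) and uniqueness (Theorem~\ref{thm:uniq}). Section~\ref{concl} contains some final comments.

\section{A variational problem}\label{vp}

Throughout, $1<\alpha\leq\gamma<\infty$, $P\in\Rr^d$, $G:\Rr^+_0\to\Rr$ is convex and continuous, and $V\in L^1(\Tt^d)$ is essentially bounded from above. On $Z=\Rr^d\times\Rr^+_0$, we define
\[
\bar f(p,m)=
\begin{cases}
\frac{|P+p|^\gamma}{\gamma(\alpha-1)m^{\alpha-1}} & \text{if } m>0,\\
0 & \text{if } (p,m)=(-P,0),\\
+\infty & \text{otherwise,}
\end{cases}
\qquad W(p,m)=\bar f(p,m)+G(m).
\]
For $q,r\geq1$, the problem introduced in \cite{EFGNV} is
\begin{equation}\label{mmz}
\min_{(u,m)\in\Aa_{q,r}}\bar J[u,m],\qquad
\bar J[u,m]=\int_{\Tt^d}\big[W(Du,m)-Vm\big]\,dx,
\end{equation}
over the convex set
\[
\Aa_{q,r}=\bigg\{(u,m)\in W^{1,q}(\Tt^d)\times L^r(\Tt^d):\ m\geq0,\ \int_{\Tt^d}m\,dx=1,\ \int_{\Tt^d}u\,dx=0\bigg\}.
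\]
The growth conditions considered there are the following; the second implies the first.
\begin{itemize}
\item[($\mathcal G$1)] $G(m)/m\to+\infty$ as $m\to+\infty$.
\item[($\mathcal G$2)] For some $\theta,C>0$, we have $G(m)\geq\frac1C m^{1+\theta}-C$ for all $m>0$.
\end{itemize}

Because $m$ has unit mass, subtracting a constant from $V$ or an affine function from $G$ changes $\bar J$ only by a constant. These operations also preserve ($\mathcal G$1), ($\mathcal G$2) with a larger $C$, and strict convexity. Hence, after subtracting from $G$ a supporting line at $m=1$, we may and do assume that
\[
V\leq0\quad\text{and}\quad G\geq0.
\]
Then, both terms in the integrand of $\bar J$ are non-negative. Moreover, $(0,1)\in\Aa_{q,r}$ and $\bar J[0,1]<\infty$, so the infimum in \eqref{mmz} is finite.

In Section~\ref{sec:W}, we prove two pointwise estimates. We use them in Section~\ref{sec:exist} to construct a minimizer. Finally, Section~\ref{sec:uniq} addresses uniqueness.

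\subsection{Convexity and growth properties of the integrand}\label{sec:W}

We begin by reading three properties of $W$ from a single formula.

\begin{lemma}\label{lem:W}
The function $W$ is convex and lower semi-continuous on $Z$. If {\rm($\mathcal G$1)} holds, then, for each $K>0$, there exists a constant, $C_K$, such that
\begin{equation}\label{super}
W(z)\geq K|z|-C_K\quad\text{for all } z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha'=\frac{\alpha}{\alpha-1}$. For $(p,m)\in Z$ and $s=|P+p|^{\gamma/\alpha}$, we have
\begin{equation}\label{sup}
\bar f(p,m)=\frac1\gamma\,\sup_{t\geq0}\big\{\alpha' t s-t^{\alpha'}m\big\}.
\end{equation}
Indeed, for $m>0$, the supremum is attained at $t=(s/m)^{\alpha-1}$; for $m=0$, it is $0$ if $s=0$ and $+\infty$ otherwise. Since $\gamma/\alpha\geq1$, the expression in braces is convex and continuous in $(p,m)$. Therefore, $\bar f$ is convex and lower semi-continuous, and so is $W$.

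Next, we take $t=\gamma K/\alpha'$ in \eqref{sup} and use $s\geq|P+p|-1$ to get
\[
\bar f(p,m)\geq K(|p|-|P|-1)-Lm,\qquad\text{where } L=t^{\alpha'}/\gamma.
\]
By ($\mathcal G$1), there is a constant, $C$, such that $G(m)\geq(K+L)m-C$ for all $m\geq0$. Adding the two inequalities gives \eqref{super}.
\end{proof}

To measure the distance between two points, $z,w\in Z$, we use the strictly convex function $\phi(z)=\sqrt{1+|z|^2}$ and its midpoint defect,
\[
\delta(z,w)=\phi(z)+\phi(w)-2\phi\Big(\frac{z+w}2\Big).
\]
This defect is continuous and non-negative, and it vanishes only for $z=w$.

\begin{lemma}\label{lem:dist}
Assume {\rm($\mathcal G$1)}. For each $\epsi>0$, there exists a constant, $M_\epsi\geq0$, such that
\begin{equation}\label{dist}
|z-w|\leq\epsi\big(1+W(z)+W(w)\big)+M_\epsi\,\delta(z,w)\quad\text{for all } z,w\in Z.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider pairs in the set
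\[
S=\big\{(z,w)\in Z\times Z:\ \epsi\big(1+W(z)+W(w)\big)\leq|z-w|\big\}.
\]
This set is closed because $W$ is lower semi-continuous, and it is bounded by \eqref{super} with $K=2/\epsi$. Moreover, $z\neq w$ on $S$. Thus, $|z-w|/\delta(z,w)$ is continuous on the compact set $S$, and we let $M_\epsi$ be an upper bound for it.
\end{proof}

\subsection{Existence of solutions}\label{sec:exist}

We recall Poincar\'e's inequality in the following form: if $1\leq q<\infty$ and $u\in W^{1,1}(\Tt^d)$ has zero mean and $Du\in L^q$, then $u\in W^{1,q}(\Tt^d)$ and $\|u\|_{L^q}\leq C\|Du\|_{L^q}$, with $C$ independent of $u$.

The next theorem contains Theorems~4.6 and~4.8 and Remark~4.7 of \cite{EFGNV}.

\begin{theorem}\label{thm:exist}
Let $1<\alpha\leq\gamma$ and assume {\rm($\mathcal G$1)}. Then, $\bar J$ has a minimizer, $(u,m)$, in $\Aa_{1,1}$. This pair solves \eqref{mmz} in $\Aa_{\gamma/\alpha,1}$. If {\rm($\mathcal G$2)} holds, it also solves \eqref{mmz} in $\Aa_{\gamma(1+\theta)/(\alpha+\theta),\,1+\theta}$.
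\end{theorem}

\begin{proof}
\textbf{Step 1. A Cauchy minimizing sequence.} Let $j$ be the infimum of $\bar J$ over $\Aa_{1,1}$. For $n\in\Nn$, set
\[
E_n=\Big\{(u,m)\in\Aa_{1,1}:\ \bar J[u,m]\leq j+\tfrac1n\Big\},\qquad
a_n=\inf_{(u,m)\in E_n}\int_{\Tt^d}\phi(Du,m)\,dx.
\]
The sets $E_n$ are non-empty, convex, and decreasing, and on them we have
\begin{equation}\label{Wbound}
\int_{\Tt^d}W(Du,m)\,dx\leq j+1.
\end{equation}
By \eqref{super}, $\phi\leq1+C_1+W$. Hence, the non-decreasing sequence $(a_n)$ has a finite limit, $a$. We choose $(u_n,m_n)\in E_n$ such that $z_n=(Du_n,m_n)$ satisfies $\int_{\Tt^d}\phi(z_n)\,dx\leq a_n+\frac1n$.

For $k\geq n$, the midpoint of $(u_n,m_n)$ and $(u_k,m_k)$ lies in $E_n$. Therefore,
\[
\int_{\Tt^d}\delta(z_n,z_k)\,dx\leq\Big(a_n+\frac1n\Big)+\Big(a_k+\frac1k\Big)-2a_n\leq a-a_n+\frac2n.
\]
Integrating \eqref{dist} and using \eqref{Wbound}, we obtain
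\[
\|z_n-z_k\|_{L^1}\leq\epsi(2j+3)+M_\epsi\Big(a-a_n+\frac2n\Big).
\]
Letting first $n\to\infty$ and then $\epsi\to0$, we see that $(z_n)$ is a Cauchy sequence in $L^1$.

\smallskip
\textbf{Step 2. Passing to the limit.} By Poincar\'e's inequality, $(u_n,m_n)$ converges in $W^{1,1}\times L^1$ to a pair $(u,m)$, which lies in the closed set $\Aa_{1,1}$. Along a subsequence, $z_n\to(Du,m)$ almost everywhere. The integrand of $\bar J$ is non-negative and lower semi-continuous in $(p,m)$. Thus, Fatou's lemma gives $\bar J[u,m]\leq j$; that is, $(u,m)$ is a minimizer in $\Aa_{1,1}$.

\smallskip
\textbf{Step 3. Integrability.} Because $\bar J[u,m]<\infty$, both $\bar f(Du,m)$ and $G(m)$ are integrable. Suppose that $m\in L^r$ for some $r\geq1$, and let $q=\frac{\gamma r}{\alpha-1+r}\geq\frac\gamma\alpha$. Then,
\[
|P+Du|^q\leq m^r+\gamma(\alpha-1)\bar f(Du,m).
\]
This is clear where $m=0$ or $|P+Du|^q\leq m^r$. Elsewhere, it follows from
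\[
0<m^{\alpha-1}\leq|P+Du|^{q(\alpha-1)/r}=|P+Du|^{\gamma-q}.
\]
Consequently, $Du\in L^q$, and Poincar\'e's inequality yields $(u,m)\in\Aa_{q,r}$. Since $\Aa_{q,r}\subset\Aa_{1,1}$, the pair $(u,m)$ also minimizes $\bar J$ over $\Aa_{q,r}$. We may always take $r=1$ and, under ($\mathcal G$2), we may take $r=1+\theta$. These choices give the two classes in the statement.
\end{proof}

\begin{remark}
A reader who prefers weak compactness can skip Lemma~\ref{lem:dist} and the selection in Step~1. By \eqref{super} and \eqref{Wbound}, $(Du_n,m_n)$ is uniformly integrable for any choice of $(u_n,m_n)\in E_n$. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$, and, by Mazur's lemma, suitable convex combinations of its tails converge in norm. These combinations still form a minimizing sequence, so Steps~2 and~3 apply. Here too, no distinction between $\alpha<\gamma$ and $\alpha=\gamma$ arises.
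\end{remark}

\subsection{Uniqueness of minimizers}\label{sec:uniq}

The following result, which needs no growth condition on $G$, contains Theorem~4.9 of \cite{EFGNV}.

\begin{theorem}\label{thm:uniq}
Let $1<\alpha\leq\gamma$ and $q,r\geq1$. If $G$ is strictly convex, then \eqref{mmz} has at most one solution.
\end{theorem}

\begin{proof}
Let $z_1=(p_1,m_1)$ and $z_2=(p_2,m_2)$ be distinct points at which $W$ is finite. We claim that
\begin{equation}\label{strict}
W(z_1)+W(z_2)-2W\Big(\frac{z_1+z_2}2\Big)>0.
\end{equation}
If $m_1\neq m_2$, this follows from the convexity of $\bar f$ and the strict convexity of $G$. If $m_1=m_2$, then this common value is positive, because $\bar f(p,0)$ is finite only for $p=-P$. In that case, \eqref{strict} follows from the strict convexity of $p\mapsto|P+p|^\gamma$.

Now, let $(u_1,m_1)$ and $(u_2,m_2)$ solve \eqref{mmz}, and set $z_i=(Du_i,m_i)$. The minimum is finite, so $W(z_i)$ and $Vm_i$ are integrable. Comparing with the midpoint of the two solutions, and noting that the terms containing $V$ cancel, we see that the left-hand side of \eqref{strict} has a non-positive integral. Hence, $z_1=z_2$ almost everywhere. Finally, $u_1=u_2$ because both functions have zero mean.
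\end{proof}

Combining the two theorems, we recover \cite[Corollary~4.10]{EFGNV}.

\begin{corollary}
If $G$ is strictly convex and satisfies {\rm($\mathcal G$1)}, then \eqref{mmz} has exactly one solution in each class given by Theorem~\ref{thm:exist}, and this solution is the same in all of them.
\end{corollary}

\section{Conclusions}\label{concl}

The existence theory of \cite{EFGNV} follows from three properties of the integrand $W$: convexity, lower semi-continuity, and superlinear growth. All three are consequences of formula \eqref{sup} and the assumptions on $G$, over the whole range $1<\alpha\leq\gamma$. Accordingly, a single minimization in $W^{1,1}\times L^1$ suffices, and the finer function spaces enter only through a pointwise estimate on the minimizer. Because the potential is handled by Fatou's lemma, it only needs to be integrable and bounded from above.

\end{document}
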